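# Distributed Coloring of Chordal Graphs without Tree Decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konrad and Zamaraev proved that Minimum Vertex Coloring on chordal graphs has a deterministic $(1+\epsilon)$-approximation that runs in $O(\frac1\epsilon\log n)$ rounds of the LOCAL model. We give a short proof that relies on no earlier theorem. It needs no tree decomposition, no partition into layers, no algorithm for interval graphs, and no color correction.

Instead, each node weighs its surroundings and decides whether it is the center of a *neck*. The neighborhoods of a far-apart set of such centers cut the graph into pieces of small diameter. We color these neighborhoods first, and then all pieces in parallel.

We also give a short proof of their theorem on Maximum Independent Set, with the runtime improved to $O(\frac1\epsilon\log^* n)$.

## 1 Introduction

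**The LOCAL Model.** The nodes of an $n$-node graph $G=(V,E)$ communicate along its edges in synchronous rounds. Message sizes and local computation are unrestricted. As usual, the IDs are distinct positive integers bounded by $n^{O(1)}$. The nodes know neither $n$ nor the chromatic number $\chi=\chi(G)$.

**Distributed Coloring of Chordal Graphs.** A graph is *chordal* if it has no induced cycle of length at least four. Trees are chordal, so a constant-factor approximation to Minimum Vertex Coloring (MVC) on this class needs $\Omega(\log n)$ rounds [11]. For interval graphs, Halldórsson and Konrad [8] obtained a $(1+\epsilon)$-approximation in $O(\frac1\epsilon\log^* n)$ rounds, for $\epsilon\ge 2/\chi$.

Konrad and Zamaraev [9] extended this guarantee to chordal graphs, using $O(\frac1\epsilon\log n)$ rounds. They build consistent local views of a clique forest and peel it into $O(\log n)$ layers of interval graphs. They then color each layer with the algorithm of [8] and repair the conflicts one layer at a time. Bousquet, Feuilloley, Heinrich and Rabie [6] used the same kind of layering to obtain $\chi+1$ colors in $O(\chi\log n)$ rounds.

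**Distributed Independent Sets.** For Maximum Independent Set (MIS) on chordal graphs, [9] gives a $(1+\epsilon)$-approximation in $O(\frac1\epsilon\log(\frac1\epsilon)\log^* n)$ rounds. On trees, $O(\frac1\epsilon\log^* n)$ rounds suffice [7].

**Results.** For every integer $k\ge1$, we color chordal graphs with $\chi+\lceil\chi/k\rceil$ colors in $O(k\log n)$ rounds (**Theorem 1**). This contains the main theorem of [9], and for $k=\chi$ it gives the bound of [6]. Separately, we remove the factor $\log\frac1\epsilon$ from the runtime for MIS (**Theorem 2**).

**Techniques.** Consider a long path in a tree with weighted nodes. A stretch of the path is a neck if the weight hanging off it is small compared with the weight beyond either of its ends. Every stretch that is not a neck multiplies the ratio of the weight behind to the weight ahead by a constant. Hence one of any $O(\log n)$ consecutive stretches is a neck. Moreover, two nearby necks cannot branch apart, since each would have to be much heavier than the other. Necks therefore line up locally, and it is easy to select far-apart ones.

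Both arguments work directly in chordal graphs. To make them local, we discount weights exponentially with distance. Giving node $u$ the base weight $1/\mathrm{ID}(u)^2$ lets a node bound the weight it has not yet seen without knowing $n$.

Several ingredients are borrowed. The weight arguments are relatives of ball growing [2] and heavy paths [13]. Lemma 6 adds a repair step to the recursion on ID bits of Awerbuch, Goldberg, Luby and Plotkin [3]. Cutting at closed neighborhoods of far-apart nodes appears in [6] for interval graphs. Lemma 7 is a precoloring extension argument of the kind found in Albertson and Moore [1] and in [6, 8]. The new ingredient is the decomposition by necks, which replaces the clique forest and its peeling.

**Outline.** Section 2 fixes notation. Section 3 introduces necks, and Section 4 uses them to prove the coloring theorem. Section 5 treats MIS and is independent of Sections 3 and 4. We conclude in Section 6.

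## 2 Preliminaries

**Notation and Conventions.** We may assume that $G$ is connected. We write $d$ for distance in $G$ and $[p]$ for $\{1,\dots,p\}$. Logarithms are binary. For $W\subseteq V$, the set $\Gamma[W]$ consists of $W$ and its neighbors, and $\Gamma(W)=\Gamma[W]\setminus W$. The *ball* $\Gamma^r[v]$ is the set of nodes at distance at most $r$ from $v$.

Different nodes may finish a step of an algorithm at different times. A node performs each operation as soon as the data it depends on has arrived, and it keeps forwarding messages afterwards. The runtimes of consecutive steps then add up (see [10]).

**Separators in Chordal Graphs.** The coloring proof uses chordality only through the following standard facts.

**Lemma 1.** *Let $G$ be chordal.*

*(a) If $W$ is connected and $C$ is a component of $G-\Gamma[W]$, then $\Gamma(C)$ is a clique.*

*(b) If $v$ lies on an induced path with ends $x,y\notin\Gamma[v]$, then $x$ and $y$ lie in different components of $G-\Gamma[v]$.*

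*(c) An induced path with both ends in a ball $\Gamma^r[v]$, $r\ge1$, stays in that ball.*

*Proof.* (a) We have $\Gamma(C)\subseteq\Gamma(W)$. Suppose that two nodes of $\Gamma(C)$ are non-adjacent. Join them by a shortest path with interior in $W$ and by a shortest path with interior in $C$. Together these form an induced cycle of length at least four.

(b) If $x$ and $y$ were in one component $C$, the two neighbors of $v$ on the path would be non-adjacent nodes of $\Gamma(C)$.

(c) A maximal subpath outside the ball would lie in a component $C$ of $G-\Gamma[W]$, where $W=\Gamma^{r-1}[v]$. The nodes just before and after it would be non-adjacent nodes of $\Gamma(C)$. ∎

## 3 Necks in Chordal Graphs

Fix an integer $h\ge3$.

**Segments.** A *segment* with *center* $v$ is a triple $(x,v,y)$ with $d(x,v)=d(v,y)=h$ and $d(x,y)=2h$. It defines three sets:

- $X$ is the complement of the component of $G-\Gamma[x]$ that contains $y$;
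- $Y$ is the complement of the component of $G-\Gamma[y]$ that contains $x$;
- $M=V\setminus(X\cup Y)$.

Thus $X$ contains $x$ and everything beyond it, $Y$ does the same for $y$, and $M$ is the middle.

**Lemma 2.** *The sets $X$ and $Y$ are connected, are at distance at least $h-1$ from $v$, and lie in different components of $G-\Gamma[v]$. In particular, $X,M,Y$ partition $V$.*

*Proof.* The set $X$ is the union of $\Gamma[x]$ and some components of $G-\Gamma[x]$, so it is connected. A shortest $v$–$y$ path avoids $\Gamma[x]$, so $v\notin X$. Hence every path from $v$ to $X$ meets $\Gamma[x]$ and has length at least $h-1$. The same holds for $Y$. Both sets therefore avoid $\Gamma[v]$, and Lemma 1(b) separates them. ∎

**Weights.** Let $m_v$ be the largest ID in $\Gamma^{2h}[v]$, and let
$$R_v=\lceil 32h\,(2\log m_v+7)\rceil=O(h\log n).$$
The weight of a node $u$ and the weight of a set $Z$, as seen from $v$, are
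$$w_v(u)=\frac{2^{-d(u,v)/(32h)}}{\mathrm{ID}(u)^2},\qquad \mu_v(Z)=\sum_{u\in Z\cap\Gamma^{R_v}[v]}w_v(u).$$
Nearby nodes see almost the same weights.

**Lemma 3.** *Suppose that $Z$ meets $\Gamma^{2h}[v]$. Then $n^{-O(1)}\le\mu_v(Z)\le2$, and $\mu_s(Z)\le1.1\,\mu_v(Z)$ for every $s\in\Gamma^{2h}[v]$.*

*Proof.* A node of $Z\cap\Gamma^{2h}[v]$ contributes at least $\frac12m_v^{-2}$ to $\mu_v(Z)$. Since the IDs are distinct, $\sum_u\mathrm{ID}(u)^{-2}<2$. This proves the first claim.

It also shows that the nodes outside $\Gamma^{R_v}[v]$ have total $w_v$-weight at most $2\cdot2^{-7}m_v^{-2}\le\mu_v(Z)/32$. The triangle inequality gives $w_s\le2^{1/16}w_v$. Hence $\mu_s(Z)\le2^{1/16}\cdot\frac{33}{32}\,\mu_v(Z)\le1.1\,\mu_v(Z)$. ∎

**Definition (Neck).** A segment $(x,v,y)$ is a *neck* if $\mu_v(M)\le\frac12\min\{\mu_v(X),\mu_v(Y)\}$.

A node $v$ can decide in $O(h\log n)$ rounds whether it is the center of a neck. It first learns $m_v$, and then the subgraph induced by $\Gamma^{R_v}[v]$. By Lemma 1(c), this subgraph determines the distances between its nodes. By the same lemma, it determines which of its nodes are joined by paths avoiding $\Gamma[x]$ or $\Gamma[y]$. So $v$ can evaluate all three weights for every segment with center $v$.

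We now show that every long shortest path contains a neck.

**Lemma 4 (Existence Lemma).** *There is an integer $D=O(h\log n)$ such that, whenever $d(u,u')=D$, some neck has $u\in X$ and $u'\in Y$.*

*Proof.* Let $D=2h(t+2)$, with $t$ chosen below. Split a shortest $u$–$u'$ path into consecutive segments numbered $0,\dots,t+1$. Write $X_j,M_j,Y_j$ for the sets of segment $j$, and $\mu_j$ for the weight seen from its center.

Let $z$ be the common end of segments $j$ and $j+1$. By definition, $V\setminus Y_j$ and $V\setminus X_{j+1}$ are the components of $G-\Gamma[z]$ that contain the other ends of these two segments. They are distinct by Lemma 1(b). Therefore
$$X_j\cup M_j\subseteq X_{j+1}\qquad\text{and}\qquad M_{j+1}\cup Y_{j+1}\subseteq Y_j. \tag{1}$$
In particular, $u\in X_j$ and $u'\in Y_j$ for all $j$, so it suffices to find a neck among these segments.

Put $a_j=\mu_j(X_j)$, $b_j=\mu_j(Y_j)$ and $c_j=\mu_j(M_j)$. For $1\le j\le t$, the inclusions (1) and Lemma 3 give
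$$a_j+c_j\le1.1\,a_{j+1}\qquad\text{and}\qquad b_j+c_j\le1.1\,b_{j-1}.$$
If segment $j$ is not a neck, then
$$1.5\,a_jb_j<(a_j+c_j)(b_j+c_j)\le1.21\,a_{j+1}b_{j-1},\qquad\text{so}\qquad\frac{a_{j+1}}{b_j}>1.2\,\frac{a_j}{b_{j-1}}.$$
By Lemma 3, these ratios lie between $n^{-O(1)}$ and $n^{O(1)}$. For a suitable $t=O(\log n)$, they cannot grow by a factor of $1.2$ in $t$ consecutive steps. ∎

The second property is that a neck is cut by every neck center close to it.

**Lemma 5 (Agreement Lemma).** *Let $(x,v,y)$ be a neck, and let $s$ be the center of a neck with $d(s,v)\le h-3$. Then $X$ and $Y$ lie in different components of $G-\Gamma[s]$.*

*Proof.* Let $X',M',Y'$ be the sets of the neck centered at $s$. By Lemma 2, the four sets $X,Y,X',Y'$ are connected and avoid both $\Gamma[v]$ and $\Gamma[s]$.

Suppose that $X$ and $Y$ lie in the same component of $G-\Gamma[s]$. Since $X'$ and $Y'$ lie in different components, one of them, say $X'$, misses $X\cup Y$. Thus $X'\subseteq M$.

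The set $Y'$ lies in a single component of $G-\Gamma[v]$, so it misses one of $X$ and $Y$, say $X$. Thus $X\subseteq M'$.

Lemma 3 and the two neck conditions now give
$$\mu_v(X)\le1.1\,\mu_s(X)\le\frac{1.1}{2}\,\mu_s(X')\le\frac{1.21}{2}\,\mu_v(X')\le\frac{1.21}{4}\,\mu_v(X).$$
This is impossible, since $\mu_v(X)>0$. ∎

## 4 Minimum Vertex Coloring

### 4.1 Algorithm

> **Algorithm 1.** The input is an integer $k\ge1$. Set $\ell=6k$ and $h=8\ell$.
>
> 1. **Find necks.** Compute the set $F$ of all centers of necks.
> 2. **Select centers.** Compute a maximal subset $S\subseteq F$ whose nodes have pairwise distances greater than $\ell$.
> 3. **Color the cuts.** Each $s\in S$ colors $\Gamma[s]$ optimally, using the colors $1,2,\dots$
> 4. **Color the pieces.** Each component $C$ of $G-\Gamma[S]$ gathers $G[\Gamma[C]]$ and the colors on $\Gamma(C)$. It extends this coloring legally to $C$, keeping the largest color as small as possible.

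In Step 4, ties are broken lexicographically by IDs, so all nodes of $C$ compute the same extension.

### 4.2 Analysis

We first implement Step 2, using the fact that neck centers line up locally.

**Lemma 6 (Selection Lemma).** *Step 2 can be carried out in $O(\ell\log n)$ rounds.*

*Proof.* Let $H$ be the graph on $F$ in which two centers are adjacent if their distance in $G$ is at most $\ell$. We need a maximal independent set of $H$.

At stage $i=0,1,2,\dots$, group the centers by the value of $\lfloor\mathrm{ID}/2^i\rfloor$. We maintain a maximal independent set of the subgraph of $H$ induced by each group. At stage $0$, the groups are single nodes.

A group of stage $i+1$ is the union of two possibly empty groups $F_0,F_1$ of stage $i$, where $F_0$ has the even value. Let $I_0,I_1$ be their independent sets. Keep $I_0$, and keep those nodes of $I_1$ that have no $H$-neighbor in $I_0$. Let $U$ be the set of nodes of $F_0\cup F_1$ that are neither kept nor $H$-adjacent to a kept node. To restore maximality, add a maximal independent set of each component of $H[U]$.

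Note that $U\subseteq F_1$. Each $u\in U$ is $H$-adjacent to a discarded node of $I_1$, so
$$\ell<d(u,I_0)\le2\ell. \tag{2}$$

We claim that the component of $H[U]$ containing $u$ lies within distance $6\ell+1$ of $u$. Take a neck $(x,u,y)$ and a shortest $x$–$y$ path through $u$, and number its nodes $-h,\dots,h$. By Lemma 5, if $s\in F$ and $d(s,u)\le h-3$, then $\Gamma[s]$ contains a node of this path. Call the number of such a node the *position* of $s$, giving $u$ position $0$. The distance between two such centers and the distance between their positions differ by at most $2$.

If the claim fails, follow a path $P$ in $H[U]$ from $u$ until it first reaches distance at least $6\ell+2$ from $u$. All nodes of $P$ are within distance $7\ell+1\le h-3$ of $u$. Up to a change of sign, their positions run from $0$ to at least $6\ell$, in steps of size at most $\ell+2$. So every number in $[0,6\ell]$ is within $\ell/2+1$ of the position of a node of $P$.

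Choose a node of $P$ whose position is this close to $3\ell$. By (2), some $z\in I_0$ is within distance $2\ell$ of it. Then $d(u,z)\le5.5\ell+3\le h-3$, and the position of $z$ is within $2.5\ell+3\le3\ell$ of $3\ell$. Hence some node of $P$ is within distance $\ell/2+3\le\ell$ of $z$. This contradicts (2) and proves the claim.

By the claim, each stage takes $O(\ell)$ rounds. After $O(\log n)$ stages only one group is left. A node $v$ never changes its status after a stage $i$ with $2^i>\mathrm{ID}(v)$, because from then on it always belongs to $F_0$. So $v$ knows when its answer is final, without knowing $n$. ∎

Next, we bound the number of colors needed in Step 4.

**Lemma 7 (Extension Lemma).** *For every component $C$ of $G-\Gamma[S]$, the coloring from Step 3 extends legally to $C$ with colors from $[q]$, where $q=\chi+\lceil\chi/k\rceil$.*

*Proof.* We first show that for every permutation $\pi$ of $[\chi]$ there are injections $f_1,\dots,f_{2k+1}:[\chi]\to[q]$ with $f_1=\pi$, $f_{2k+1}=\mathrm{id}$, and
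$$f_i(a)\ne f_{i+1}(b)\quad\text{whenever }a\ne b. \tag{3}$$
Think of $\chi$ tokens on $q$ places, with token $a$ starting at place $\pi(a)$. In one move, any set of tokens may go to distinct places that were vacant before the move. The placements before and after a move satisfy (3).

Split $[\chi]$ into $k$ blocks of size at most $q-\chi$, and spend two moves on each block $J$. First, move the tokens standing on places in $J$ to vacant places outside $J$. There is room, since $q-|J|\ge\chi$. Second, move each token $a\in J$ to place $a$. Tokens of earlier blocks are not disturbed, so $2k$ moves reach the identity.

Now fix a legal coloring $c:V\to[\chi]$. For $s\in S$, the set $K_s=\Gamma(C)\cap\Gamma[s]$ is a clique by Lemma 1(a), since $C$ lies in one component of $G-\Gamma[s]$. Step 3 uses only colors from $[\chi]$, so on $K_s$ its coloring equals $\pi_s\circ c$ for some permutation $\pi_s$. Let $f^s_1,\dots,f^s_{2k+1}$ be the injections for $\pi_s$.

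Color $u\in\Gamma[C]$ as follows. If $i=d(u,s)\le2k$ for some $s\in S$, which is then unique, use $f^s_i(c(u))$. Otherwise use $c(u)$. This agrees with Step 3 on $\Gamma(C)$, where $i=1$.

The nodes of $S$ are more than $6k$ apart. So the two ends of an edge either both keep their $c$-colors, or use equal or consecutive injections of the same sequence. Their $c$-colors differ, and by injectivity and (3) so do their new colors. ∎

**Theorem 1.** *For every integer $k\ge1$, Algorithm 1 deterministically colors every chordal graph with at most $\chi+\lceil\chi/k\rceil$ colors in $O(k\log n)$ rounds of the LOCAL model. In particular, for every $\epsilon\ge1/\chi$, the choice $k=\lceil2/\epsilon\rceil$ gives a $(1+\epsilon)$-approximation to MVC in $O(\lceil\frac1\epsilon\rceil\log n)$ rounds.*

*Proof.* The sets $\Gamma[s]$, $s\in S$, are disjoint and have no edges between them. Hence the output is legal, and Lemma 7 bounds the number of colors. For $k=\lceil2/\epsilon\rceil$ and $\epsilon\chi\ge1$, we have $\lceil\chi/k\rceil\le\lceil\epsilon\chi/2\rceil\le\epsilon\chi$.

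Steps 1–3 take $O(k\log n)$ rounds by Section 3 and Lemma 6. For Step 4, it suffices to show that any two nodes of a component $C$ are at distance less than $D=O(k\log n)$.

Otherwise, since $C$ is connected, it contains nodes $u,u'$ at distance exactly $D$. By Lemma 4, some neck has $u\in X$ and $u'\in Y$. By the maximality of $S$, its center is within distance $\ell\le h-3$ of some $s\in S$. By Lemma 5, $\Gamma[s]$ separates $u$ from $u'$, a contradiction. ∎

## 5 Maximum Independent Set

### 5.1 Algorithm

Let $\alpha$ be the independence number of $G$. We delete a few cliques, once, and solve the remaining components exactly. Here we do use a tree decomposition, and we rely on two published results.

- **Clique trees [4, 5].** A connected chordal graph has at most $n$ maximal cliques, which we call *bags*. Join intersecting bags $K,K'$ by an edge of weight $|K\cap K'|$. In every maximum weight spanning tree of this graph, the bags containing any given node form a subtree.
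- **Maximal independent sets [12].** Fix a polynomial $f$. If every ball of radius $r$ in a graph has independence number at most $f(r)$, and the IDs are at most $N$, then a maximal independent set can be computed deterministically in $O(\log^* N)$ rounds. No global parameter needs to be known (see also [10]).

We obtain local views as in [9]. Break ties between edge weights by the ID lists of the bags, and let $\mathcal T$ be the resulting maximum spanning tree. It is the unique spanning tree in which every non-tree edge is lighter than all edges on the tree path between its ends. The subtree of bags containing a node $z$ inherits this property, so it can be computed from $G[\Gamma[z]]$. Every edge of $\mathcal T$ lies in such a subtree.

The bags that meet a connected set of nodes form a subtree. This has two consequences. First, in $r+O(1)$ rounds a node learns the subtree of bags meeting its ball of radius $r$. Second:

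> $(*)$ If a bag $B$ lies on the tree path between bags $K$ and $K'$, then every path in $G$ from $K$ to $K'$ meets $B$.

Set $\ell=\lceil8/\epsilon\rceil+8$. A component of $\mathcal T-K$ is *deep* if one of its bags contains a node at distance at least $\ell$ from $K$. A bag $K$ is *inner* if $\mathcal T-K$ has at least two deep components.

The inner bags form a subtree $\mathcal T'$, possibly empty. Indeed, let $B$ lie strictly between two inner bags. Each of them has a deep component avoiding $B$, and by $(*)$ these yield two deep components of $\mathcal T-B$. A *fork* is a bag of degree at least three in $\mathcal T'$.

> **Algorithm 2.**
>
> 1. Select all forks. Removing them splits $\mathcal T'$ into paths.
> 2. On each of these paths, select a maximal set of bags whose pairwise distances in $G$ exceed $\ell$.
> 3. Delete the nodes of all selected bags. Output a maximum independent set of each remaining component.

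### 5.2 Analysis

**Lemma 8.** *At most $8\alpha/\ell$ bags are selected.*

*Proof.* Call a set of bags *rich* if some induced path on $\ell$ nodes of $G$ meets only bags of this set. Paths belonging to disjoint rich sets are disjoint and have no edges between them. So a family of disjoint rich sets has at most $2\alpha/\ell$ members.

Let $L$ be the number of bags of degree at most one in $\mathcal T'$. Each such bag $K$ has a deep component with no inner bag. This component is rich: take a shortest path from a far node to $K$ and drop its last node. These components are disjoint, so $L\le2\alpha/\ell$. There are at most $L$ forks, and Step 1 leaves at most $2L$ paths.

Now let $K,K'$ be consecutive selected bags on one of these paths. The interior of a shortest $K$–$K'$ path in $G$ has at least $\ell$ nodes. Its bags lie in one component of $\mathcal T-\{K,K'\}$, and by $(*)$ this is the component between $K$ and $K'$. These components are therefore rich, and they are disjoint for different pairs.

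So Step 2 selects at most $2L+2\alpha/\ell$ bags, and the total is at most $3L+2\alpha/\ell\le8\alpha/\ell$. ∎

**Lemma 9.** *Any two nodes $u,w$ of a component in Step 3 satisfy $d(u,w)\le4\ell+4$.*

*Proof.* Suppose not. Let $\mathcal P$ be the tree path from a bag containing $u$ to a bag containing $w$. By $(*)$, no bag of $\mathcal P$ is selected.

Consecutive bags intersect, so some $K\in\mathcal P$ has $d(u,K)=2\ell+2$. Then $d(w,K)\ge2\ell+2$. Every $B\in\mathcal P$ with $d(B,K)\le\ell$ is at distance at least $\ell+1$ from both $u$ and $w$. Hence $B$ and its two neighbors on $\mathcal P$ are inner.

In particular, $K$ is inner, and it is not a fork because it is not selected. By Step 2, some selected inner bag $K'$ has $d(K,K')\le\ell$. The tree path from $K$ to $K'$ leaves $\mathcal P$ at a bag $B$, and $d(B,K)\le\ell$ by $(*)$. Then $B$ has three inner neighbors, so it is a selected bag on $\mathcal P$, a contradiction. ∎

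**Theorem 2.** *For every $\epsilon\in(0,1]$, there is a deterministic $(1+\epsilon)$-approximation algorithm for MIS on chordal graphs that runs in $O(\frac1\epsilon\log^* n)$ rounds of the LOCAL model.*

*Proof.* A bag contains at most one node of a maximum independent set. By Lemma 8, the output has size at least $(1-8/\ell)\alpha\ge\alpha/(1+\epsilon)$.

A deep component contains a node at distance exactly $\ell$ from the bag in question, so inner bags and forks are recognized in $O(\ell)$ rounds. Step 3 takes $O(\ell)$ rounds by Lemma 9.

Step 2 asks for a maximal independent set in the graph that joins two bags of the same path when their distance is at most $\ell$. By $(*)$, two adjacent bags and all bags between them form a clique of this graph. A ball of radius $r\ge1$ is therefore covered by $2r$ cliques, and [12] applies.

Each bag is simulated by its node $z$ of smallest ID. It is named by $\mathrm{ID}(z)$ and its rank among the at most $n$ bags containing $z$, so names have $O(\log n)$ bits. One simulated round costs $O(\ell)$ rounds, which gives $O(\ell\log^* n)$ rounds in total. ∎

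## 6 Conclusion

We showed that chordal graphs can be colored almost optimally by cutting them once, at necks, and solving all pieces in parallel. The cuts are found from distances and weights alone.

Konrad and Zamaraev [9] ask about graphs whose induced cycles have bounded length. Can necks be adapted to cut such graphs? If so, what should replace Lemma 7 when the boundary of a piece no longer consists of cliques?
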